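\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\bP}{\mathbb P}
\newcommand{\End}{\mathcal{E}\mathit{nd}}

\title{Special Ulrich bundles on special surfaces with $p_g=q=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14J60; Secondary 14J26}
\keywords{Ulrich bundle, special line bundle, rational surface.}

\begin{document}

\begin{abstract}
Let $\cO_S(h)$ be a very ample line bundle on a surface $S$ with $p_g(S)=q(S)=0$. Casnati proved that $S$ carries a special Ulrich bundle of rank $2$ if $h^1(S,\cO_S(h))=0$. We extend this result to the range $h^1(S,\cO_S(h))\le h^0(S,\cO_S(h))+1$, under a bound on the second plurigenus and a condition on the multiple components of the hyperplane sections. For rational surfaces with $h^1(S,\cO_S(h))\le4$ no further hypothesis is needed.
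\end{abstract}

\maketitle

\section{Introduction and Notation}

The ground field $k$ is algebraically closed of characteristic $0$. Surfaces are smooth, connected and projective. A curve on a surface is a non--zero effective divisor, possibly reducible or non--reduced. We write $\bP(V)$ for the space of lines in $V$. A variety whose dimension is bounded above by a negative number is understood to be empty.

Let $\cO_S(h)$ be a very ample line bundle on a surface $S$, and let $S\subseteq\bP^N$ be the embedding given by the complete linear system $|h|$. A vector bundle $\cE$ on $S$ is {\sl Ulrich} if all the cohomology groups of $\cE(-h)$ and $\cE(-2h)$ vanish. An Ulrich bundle of rank $2$ is {\sl special} if its determinant is $\cO_S(3h+K_S)$. Eisenbud and Schreyer \cite{ES} showed that such a bundle expresses the Chow form of $S$ as a Pfaffian, and they asked whether Ulrich sheaves exist on every embedded variety. Counterexamples among surfaces were recently given by Anghel \cite{An}.

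The integer $h^1(S,\cO_S(h))$ is the {\sl speciality} of $\cO_S(h)$, which is called {\sl special} when this number is not zero. Improving a result of Beauville \cite{Be1}, Casnati proved in \cite[Theorem 1.1]{Cs1} that special Ulrich bundles exist when $p_g(S)=q(S)=0$ and $\cO_S(h)$ is non--special. His bundles are extensions
\begin{equation}\label{seqCasnati}
0\longrightarrow\cO_S(h+K_S)\longrightarrow\cE\longrightarrow\cI_{Z|S}(2h)\longrightarrow0,
\end{equation}
where $Z$ consists of $N+2$ general points. The papers \cite{Cs2} and \cite{Cs3} allow $q(S)=1$ or $p_g(S)>0$, but they keep the non--speciality hypothesis. Coskun and Huizenga \cite{CH} treat arbitrary surfaces after replacing $h$ with a large multiple.

Beauville suggested in \cite{Be2} that every rational surface might carry an Ulrich bundle of rank $2$. By Casnati's theorem, only special polarisations are in question. For these a different construction is needed. Indeed, Anghel and Chindea \cite{AC} proved that if $p_g(S)=q(S)=0$, $\chi(\cO_S(h))\ge0$ and $\cO_S(h)$ is special, then no Ulrich bundle fits into Sequence \eqref{seqCasnati}, whatever $Z$ is.

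In this paper we construct special Ulrich bundles for polarisations of arbitrarily large speciality. We set $P_2(S):=h^0(S,\cO_S(2K_S))$. A curve $D\subseteq S$ is a {\sl special double curve} if
$$
|h-2D|\ne\emptyset,\qquad h^1(D,\cO_D(h))\ne0.
$$

\begin{theorem}\label{tMain}
Let $\cO_S(h)$ be a very ample line bundle on a surface $S$ with $p_g(S)=q(S)=0$, and let $N:=\dim|h|$. If $\cO_S(h)$ is special, assume that:
\begin{enumerate}
\item[(a)] $h^1(S,\cO_S(h))\le N+2$ or, equivalently, $hK_S\le h^2+4$;
\item[(b)] $P_2(S)\le N$;
\item[(c)] each special double curve $D$ satisfies
$$
h^1(D,\cO_D(h))+P_2(S)\le N-\dim|D|-\dim|h-2D|.
$$
\end{enumerate}
Then $S$ supports a special Ulrich bundle $\cE$ of rank $2$. If $\cO_S(h)$ is special, one can take $\cE$ with $h^2(S,\cE\otimes\cE^\vee)=0$.
\end{theorem}

Condition (b) is automatic if $S$ is rational or birational to an Enriques surface. If $S$ is of general type it holds as soon as $N\ge10$. Condition (c) is empty if all the hyperplane sections are reduced. Moreover, its right hand side is always at least $\dim\langle D\rangle+1$, where $\langle D\rangle$ is the linear span of the scheme $D$. This leads to the following statement, in which double curves do not appear.

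\begin{theorem}\label{tLow}
Let $\cO_S(h)$ be a very ample line bundle on a surface $S$ with $p_g(S)=q(S)=0$. Then $S$ supports a special Ulrich bundle of rank $2$ in each of the following cases:
\begin{enumerate}
\item $S$ is rational and $h^1(S,\cO_S(h))\le4$;
\item $P_2(S)\le2$ and $h^1(S,\cO_S(h))\le2$.
\end{enumerate}
\end{theorem}

In particular this covers every non--degenerate rational surface in $\bP^4$ of degree $d$ and sectional genus at most $d+1$. We do not settle Beauville's question in general: see Remark \ref{rLimits}.

The proof starts from an extension of the shape \eqref{seqCasnati} with the Chern classes of an Ulrich bundle. In general it is not locally free and its twist by $-h$ has sections, and we remove both defects by deforming it. The idea of obtaining Ulrich bundles by deforming torsion--free sheaves is used by Faenzi \cite{Fa} and in \cite{Cs3}, \cite{CH}. Our new observation is the following. The obstructions give a system of $s-1$ quadrics on the space $\bP^{s-1}$ of extension classes, where $s$ is the speciality, and the Jacobian matrix of this system is exactly the matrix which decides whether the unwanted sections survive to first order. Such a system always has a solution, and under our hypotheses generic smoothness gives one at which the Jacobian is invertible.

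Section \ref{sGeneral} collects some general facts and the lemma on quadrics. In Section \ref{sExistence} we prove an existence criterion. In Section \ref{sDouble} we deduce Theorem \ref{tMain} from it. Section \ref{sLow} contains the proof of Theorem \ref{tLow} and some examples.

\section{General results}\label{sGeneral}

The first lemma is a form of \cite[Corollary 2.4]{Cs1}: see also \cite{Be2}.

\begin{lemma}\label{lUlrich}
Let $\cG$ be a rank $2$ bundle on $S$ with determinant $\cO_S(h+K_S)$ and $h^0(S,\cG)=\chi(\cG)=0$. Then $\cG(h)$ is a special Ulrich bundle.
\end{lemma}
\begin{proof}
We have $\cG^\vee(K_S)\cong\cG(-h)$, so $h^2(S,\cG)=h^0(S,\cG(-h))=0$. Thus $\cG$ has no cohomology, and by Serre duality the same is true for $\cG(-h)$.
\end{proof}

We will use two standard facts.

\begin{itemize}
\item[(F1)] If $\cF$ is a bundle on a surface $X$ and $h^2(X,\End\,\cF)=0$, then $\cF$ is the member $\cF_0$ of a family of bundles $(\cF_b)_{b\in M}$, where $M$ is smooth and connected and the Kodaira--Spencer map $T_0M\to H^1(X,\End\,\cF)$ is surjective.

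\item[(F2)] Let $\sigma\colon X\to S$ be the blow up at finitely many distinct points. A bundle on $X$ which is trivial on each exceptional curve is the pull--back of a bundle on $S$ (see \cite{Sw}).
\end{itemize}

For (F1), write $\cF$ as a quotient of a sum of copies of a sufficiently negative line bundle, with kernel $\mathcal R$. Then $\mathrm{Ext}^1(\mathcal R,\cF)=0$, and $\mathrm{Hom}(\mathcal R,\cF)$ surjects onto $\mathrm{Ext}^1(\cF,\cF)$. Hence one can take for $M$ an open subset of the Quot scheme (see \cite[Section 2.2]{HL}).

\begin{lemma}\label{lFirstOrder}
Let $(\cG_b)_{b\in M}$ be a family of bundles on a smooth connected projective variety $Y$, with $M$ smooth and connected. Assume that the image of the Kodaira--Spencer map at $0\in M$ contains a class $\xi$ such that the product with $\xi$ is an injective map $H^0(Y,\cG_0)\to H^1(Y,\cG_0)$. Then $h^0(Y,\cG_b)=0$ for general $b\in M$.
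\end{lemma}
\begin{proof}
Otherwise every $\cG_b$ has a non--zero section, by semicontinuity. Restrict the family to a smooth affine curve through $0$ along which the Kodaira--Spencer class is $\xi$. The restricted family has a non--zero section. After dividing by a power of a local parameter at $0$, its restriction $v\in H^0(Y,\cG_0)$ is not zero. Since $v$ extends to first order, we have $\xi\cdot v=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lQuadrics}
Let $T$, $E$, $W$ be finite dimensional vector spaces with $\dim E=s\ge1$ and $\dim T=s-1$. Let $\mu\colon T\times E\times E\to W$ be trilinear and symmetric in the last two arguments. Assume that
$$
\dim\{\,([t],[e])\in\bP(T)\times\bP(E)\mid\mu(t,e,e)=0\,\}\le s-3.
$$
Then for general $\varepsilon\in E$ there is $u\in W^\vee$ such that:
\begin{enumerate}
\item $u(\mu(t,\varepsilon,\varepsilon))=0$ for each $t\in T$;
\item for each non--zero $t\in T$ there is $e\in E$ with $u(\mu(t,e,\varepsilon))\ne0$.
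\end{enumerate}
\end{lemma}
\begin{proof}
If $s=1$ take $u=0$. Let $s\ge2$, put $w:=\dim W$, and let $I\subseteq\bP(E)\times W^\vee$ be the locus of the pairs $([\varepsilon],u)$ satisfying (1). The fibre of $I\to W^\vee$ over $u$ is cut out by $s-1$ quadrics in $\bP^{s-1}$. Hence this projection is surjective.

Let $A_j\subseteq\bP(E)$ be the locally closed set where $\mu(\,\cdot\,,\varepsilon,\varepsilon)\colon T\to W$ has kernel of dimension $j$. The part $I_j$ of $I$ lying over $A_j$ is a vector bundle of rank $w-(s-1-j)$. If $j\ge1$ and $A_j\ne\emptyset$, the hypothesis gives $\dim A_j+j-1\le s-3$. Thus
$$
\dim I_j\le(s-2-j)+w-(s-1-j)=w-1.
$$
It follows that $I_0$ is non--empty and dominates $W^\vee$.

Since $A_0$ is open in $\bP(E)$, the variety $I_0$ is smooth and irreducible of dimension $w$. By generic smoothness, $I_0\to W^\vee$ is \'etale on a dense open subset, and this subset dominates $\bP(E)$. At a point $([\varepsilon],u)$ of this subset the tangent space to the fibre is zero. That tangent space is
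$$
\{\,e\in E\mid u(\mu(t,e,\varepsilon))=0\text{ for each }t\in T\,\}/k\varepsilon .
$$
As $\dim T=\dim(E/k\varepsilon)$, the pairing $u(\mu(t,e,\varepsilon))$ between these two spaces is perfect, which gives (2).
\end{proof}

\section{Existence of rank $2$ special Ulrich bundles}\label{sExistence}

From now on $p_g(S)=q(S)=0$. We set
$$
V:=H^0(S,\cO_S(h)),\quad E:=H^1(S,\cO_S(K_S-h)),\quad W:=H^1(S,\cO_S(2K_S-h)).
$$
By Serre duality $s:=\dim E$ is the speciality of $\cO_S(h)$. Moreover $h^2(S,\cO_S(h))\le p_g(S)=0$, so the Riemann--Roch theorem gives
\begin{equation}\label{eqm}
m:=N+2-s=\chi(\cO_S(h))+1=\frac{h^2-hK_S}2+2.
\end{equation}
This proves the equivalence stated in condition (a).

Fix a finite affine open cover $(U_i)$ of $S$. Represent the classes $e\in E$ by cocycles $(e_{ij})$ depending linearly on $e$. Since $h^0(S,\cO_S(K_S))=h^1(S,\cO_S(K_S))=0$, for $t\in V$ and $e\in E$ there is a unique $0$--cochain $\alpha(t,e)$ of $\cO_S(K_S)$ such that
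\begin{equation}\label{eqAlpha}
\alpha_j(t,e)-\alpha_i(t,e)=t\,e_{ij}.
\end{equation}
It is bilinear in $(t,e)$.

Let $t\ne0$ and let $C_t\in|h|$ be its divisor. The restrictions of the $\alpha_i(t,e)$ to $C_t$ glue to a section $e_t$ of $\cO_{C_t}(K_S)$. The map
\begin{equation}\label{eqIso}
E\longrightarrow H^0(C_t,\cO_{C_t}(K_S)),\qquad e\mapsto e_t,
\end{equation}
is an isomorphism, inverse to the connecting map of
$$
0\longrightarrow\cO_S(K_S-h)\longrightarrow\cO_S(K_S)\longrightarrow\cO_{C_t}(K_S)\longrightarrow0.
$$

For $e,f\in E$, Equality \eqref{eqAlpha} yields
\begin{equation}\label{eqProduct}
t\big(e_{ij}\alpha_j(t,f)+f_{ij}\alpha_i(t,e)\big)=\alpha_j(t,e)\alpha_j(t,f)-\alpha_i(t,e)\alpha_i(t,f).
\end{equation}
Hence the expression in brackets is a cocycle, and we obtain a trilinear map
$$
\mu\colon V\times E\times E\to W,\qquad\mu(t,e,f):=\big[e_{ij}\alpha_j(t,f)+f_{ij}\alpha_i(t,e)\big].
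$$
By Equality \eqref{eqProduct}, for $t\ne0$ the class $\mu(t,e,f)$ is the image of $e_tf_t$ under the connecting map $H^0(C_t,\cO_{C_t}(2K_S))\to W$. In particular $\mu$ is symmetric in $e$ and $f$. We consider the closed set
$$
\cB:=\{\,([t],[e])\in\bP(V)\times\bP(E)\mid\mu(t,e,e)=0\,\}.
$$
It consists of the pairs such that $e_t^2$ is the restriction of a section of $\cO_S(2K_S)$.

\begin{theorem}\label{tCriterion}
Assume that $1\le s\le N+2$, $h^0(S,\cO_S(2K_S-h))=0$ and $\dim\cB\le N-1$. Then $S$ supports a special Ulrich bundle $\cE$ of rank $2$ with $h^2(S,\cE\otimes\cE^\vee)=0$.
\end{theorem}

We assume these hypotheses for the rest of the section. Notice that $0\le m\le N+1$.

We choose $m$ distinct points of $S$, one at a time. We require that, for each subset $Z'$ of the chosen points, the space $H^0(S,\cI_{Z'|S}(h))$ has dimension $N+1-\#Z'$ and the part of $\cB$ lying over its projectivisation has dimension at most $N-1-\#Z'$.

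This is possible because each new point only has to avoid finitely many curves. Namely, for each subset $Z'$ of the previous points, it has to avoid $C_t$ for one non--zero $t\in H^0(S,\cI_{Z'|S}(h))$, and for one pair $([t],[e])$ in each irreducible component of the corresponding part of $\cB$.

Let $Z$ be the resulting set, which is empty if $m=0$, and put
$$
T:=H^0(S,\cI_{Z|S}(h)),\qquad T_x:=H^0(S,\cI_{Z\setminus\{x\}|S}(h))\quad\text{for }x\in Z.
$$
Then $\dim T=s-1$. The parts of $\cB$ over $\bP(T)$ and $\bP(T_x)$ have dimension at most $s-3$ and $s-2$ respectively, so none of them dominates $\bP(E)$. By Lemma \ref{lQuadrics} we can therefore fix a non--zero $\varepsilon\in E$ and $u\in W^\vee$ such that:
\begin{itemize}
\item[(P1)] $\mu(\,\cdot\,,\varepsilon,\varepsilon)$ is injective on $T$ and on each $T_x$;
\item[(P2)] $u(\mu(t,\varepsilon,\varepsilon))=0$ for each $t\in T$;
\item[(P3)] for each non--zero $t\in T$ there is $e\in E$ with $u(\mu(t,e,\varepsilon))\ne0$.
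\end{itemize}

In order to deal only with locally free sheaves, we pass to the blow up $\sigma\colon X\to S$ at $Z$. Let $L_x$ be the exceptional curve over $x\in Z$, and set
$$
L:=\sum_{x\in Z}L_x,\qquad h_X:=\sigma^*h-L,\qquad X_i:=\sigma^{-1}(U_i).
$$
We have $K_X=\sigma^*K_S+L$ and $K_X-h_X=\sigma^*(K_S-h)+2L$. Thus the pull--back of $(\varepsilon_{ij})$ can be viewed as a cocycle of $\cO_X(K_X-h_X)$ vanishing along $L$. We omit $\sigma^*$ from the notation for cochains. This cocycle defines an extension
\begin{equation}\label{seqF}
0\longrightarrow\cO_X(K_X)\longrightarrow\cF\longrightarrow\cO_X(h_X)\longrightarrow0.
\end{equation}
Explicitly, $\cF$ is $\cO_X(K_X)\oplus\cO_X(h_X)$ on each $X_i$, and the expressions of a section in two charts are related by
$$
v_j=g_{ij}v_i,\qquad g_{ij}:=\begin{pmatrix}1&\varepsilon_{ij}\\0&1\end{pmatrix}.
$$
By Equality \eqref{eqm} we have $\chi(\cO_X(h_X))=-1$. Hence
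\begin{equation}\label{eqF}
\begin{gathered}
\det\cF\cong\sigma^*\cO_S(h+K_S),\qquad\chi(\cF)=0,\\
\cF|_{L_x}\cong\cO_{\bP^1}(-1)\oplus\cO_{\bP^1}(1).
\end{gathered}
\end{equation}
Since $H^0(X,\cO_X(h_X))=T$ and $p_g(X)=0$, the global sections of $\cF$ are exactly the
$$
v(t):=(\alpha_i(t,\varepsilon),\,t),\qquad t\in T.
$$

Let $\cN:=(\End\,\cF)(K_X)$. We define a linear map
$$
\lambda\colon W\to H^1(X,\cN),\qquad[w_{ij}]\mapsto\left[\begin{pmatrix}0&w_{ij}\\0&0\end{pmatrix}\right].
$$
The matrices on the right commute with the $g_{ij}$, so they have the same expression in every chart. Similarly, each $e\in E$ gives a class $\bar e\in H^1(X,\cF^\vee(K_X))$, represented by the row vectors $(0,e_{ij})$.

\begin{lemma}\label{lKey}
The following assertions hold.
\begin{enumerate}
\item $h^0(X,\cN)=0$, and $h^0(X,\cN(L_x))=0$ for each $x\in Z$.
\item $\ker\lambda\subseteq\{\,\mu(t,\varepsilon,\varepsilon)\mid t\in T\,\}$.
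\item $v(t)\otimes\bar e=\lambda(\mu(t,e,\varepsilon))$ in $H^1(X,\cN)$, for each $t\in T$ and $e\in E$.
\end{enumerate}
\end{lemma}
\begin{proof}
A local section of $\cN$ passes from the $i$--th chart to the $j$--th one by the rule
\begin{equation}\label{eqConj}
g_{ij}\begin{pmatrix}a&b\\c&d\end{pmatrix}g_{ij}^{-1}=
\begin{pmatrix}a+\varepsilon_{ij}c&b+\varepsilon_{ij}(d-a)-\varepsilon_{ij}^2c\\c&d-\varepsilon_{ij}c\end{pmatrix}.
\end{equation}

Let $\Lambda$ be either $0$ or one of the $L_x$, and let $(w_{ij})$ be a cocycle of $\cO_S(2K_S-h)$. Suppose that there are sections $\varphi_i$ of $\cN(\Lambda)$ on $X_i$ such that
$$
\varphi_j-\varphi_i=\begin{pmatrix}0&w_{ij}\\0&0\end{pmatrix}.
$$
Let $a_i,b_i,c_i,d_i$ be the entries of $\varphi_i$ in the $i$--th chart. Their restrictions to $X_i\setminus L\cong U_i\setminus Z$ extend to $U_i$, as sections of $\cO_S(K_S)$, $\cO_S(2K_S-h)$, $\cO_S(h)$, $\cO_S(K_S)$ respectively. Since $c_i$ comes from a section of $\cO_X(h_X+\Lambda)$, it vanishes on $Z\cap U_i$ if $\Lambda=0$, and on $(Z\setminus\{x\})\cap U_i$ if $\Lambda=L_x$.

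We compare entries by means of Formula \eqref{eqConj}. The $c_i$ glue to a section $t$, which lies in $T$ if $\Lambda=0$ and in $T_x$ if $\Lambda=L_x$. The diagonal entries give $a_j-a_i=t\varepsilon_{ij}$ and $d_j-d_i=-t\varepsilon_{ij}$. Hence $a_i=-d_i=\alpha_i(t,\varepsilon)$, by the uniqueness in Equality \eqref{eqAlpha}. The remaining entry gives
\begin{align*}
w_{ij}&=b_j-b_i+2\varepsilon_{ij}\alpha_i(t,\varepsilon)+\varepsilon_{ij}^2t\\
&=b_j-b_i+\varepsilon_{ij}\big(\alpha_i(t,\varepsilon)+\alpha_j(t,\varepsilon)\big).
\end{align*}
Thus $[w_{ij}]=\mu(t,\varepsilon,\varepsilon)$. The first \v Cech cohomology group of any open cover injects into $H^1$, so the case $\Lambda=0$ proves assertion (2).

A global section of $\cN(\Lambda)$ corresponds to the case $w_{ij}=0$. Then $\mu(t,\varepsilon,\varepsilon)=0$, so $t=0$ by (P1). It follows that $a_i=d_i=0$ and that the $b_i$ glue to a section of $\cO_S(2K_S-h)$, which is zero by hypothesis. This proves assertion (1).

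Finally, let $t\in T$ and $e\in E$. Let $\psi_i$ be the section of $\cN$ on $X_i$ whose matrix in the $i$--th chart is diagonal with entries $0$ and $\alpha_i(t,e)$. In the $j$--th chart, the cocycle of $v(t)\otimes\bar e$ and the coboundary $\psi_j-\psi_i$ are respectively
$$
\begin{pmatrix}0&e_{ij}\alpha_j(t,\varepsilon)\\0&te_{ij}\end{pmatrix},\qquad
\begin{pmatrix}0&-\varepsilon_{ij}\alpha_i(t,e)\\0&te_{ij}\end{pmatrix}.
$$
Their difference is the cocycle defining $\lambda(\mu(t,e,\varepsilon))$, which proves assertion (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{tCriterion}]
Lemma \ref{lKey} (1) and Serre duality give $h^2(X,\End\,\cF)=0$. Let $(\cF_b)_{b\in M}$ be a family as in (F1). Since $q(X)=0$, each $\cF_b$ has the same determinant as $\cF$, and $\chi(\cF_b)=0$.

We first show that the general $\cF_b$ has no sections. By (P2) and Lemma \ref{lKey} (2), the functional $u$ vanishes on $\ker\lambda$. Hence there is a class
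$$
\xi\in H^1(X,\End\,\cF)\cong H^1(X,\cN)^\vee
$$
such that $\langle\xi,\lambda(w)\rangle=u(w)$ for each $w\in W$, where $\langle\ ,\ \rangle$ denotes the Serre pairing. By Lemma \ref{lKey} (3), up to a sign,
$$
\langle\xi\cdot v(t),\bar e\rangle=\langle\xi,v(t)\otimes\bar e\rangle=u(\mu(t,e,\varepsilon)).
$$
Thus (P3) says that the product with $\xi$ is injective on $H^0(X,\cF)$. Lemma \ref{lFirstOrder} then gives $h^0(X,\cF_b)=0$ for general $b$.

We now show that the general $\cF_b$ is trivial on each $L_x$. Lemma \ref{lKey} (1) and Serre duality give $h^2(X,(\End\,\cF)(-L_x))=0$. Hence the restriction
$$
H^1(X,\End\,\cF)\longrightarrow H^1(L_x,\End\,\cF|_{L_x})
$$
is surjective. So the family $\cF_b|_{L_x}\otimes\cO_{\bP^1}(-1)$ has surjective Kodaira--Spencer map at $0$. By \eqref{eqF} its central member is $\cO_{\bP^1}(-2)\oplus\cO_{\bP^1}$. The product with a non--zero class of $\mathrm{Ext}^1(\cO_{\bP^1},\cO_{\bP^1}(-2))$ is injective on the sections of this bundle. By Lemma \ref{lFirstOrder}, the general $\cF_b|_{L_x}\otimes\cO_{\bP^1}(-1)$ has no sections. Since $\cF_b|_{L_x}$ has degree $0$, it is trivial.

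Let $b\in M$ be general. By (F2) there is a bundle $\cG$ on $S$ with $\cF_b\cong\sigma^*\cG$. The pull--back by $\sigma$ preserves the cohomology of vector bundles, so $h^0(S,\cG)=\chi(\cG)=0$. Moreover $\det\cG\cong\cO_S(h+K_S)$. By Lemma \ref{lUlrich}, $\cE:=\cG(h)$ is a special Ulrich bundle. Finally $h^2(S,\cE\otimes\cE^\vee)=h^2(X,\End\,\cF_b)=0$ by semicontinuity.
\end{proof}

\section{Non--reduced hyperplane sections}\label{sDouble}

In this section we bound $\dim\cB$. We start with the pairs such that $e_t^2=0$. For $C=\sum n_iC_i\in|h|$, with the $C_i$ distinct and integral, we set $D_C:=\sum\lfloor n_i/2\rfloor C_i$.

\begin{lemma}\label{lNilpotent}
Let $C\in|h|$ and $D:=D_C$. The sections of $\cO_C(K_S)$ whose square is zero form a vector space of dimension $h^1(D,\cO_D(h))$. In particular this space is zero if $C$ is reduced.
\end{lemma}
\begin{proof}
The local rings of $S$ are factorial. So the square of a local function vanishes on $C$ if and only if the function vanishes on $\sum\lceil n_i/2\rceil C_i=C-D$. The ideal of $C-D$ in $C$ is $\cO_D(D-C)$. Hence the space in the statement is
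$$
H^0(D,\cO_D(K_S+D-h))=H^0(D,\omega_D(-h))\cong H^1(D,\cO_D(h))^\vee.\qedhere
$$
\end{proof}

\begin{lemma}\label{lBeta}
There is a polynomial map $\beta\colon V\times E\to H^0(S,\cO_S(2K_S))$, bihomogeneous of bidegree $(2,2)$, such that $\beta(t,e)|_{C_t}=e_t^2$ whenever $([t],[e])\in\cB$.
\end{lemma}
\begin{proof}
The cocycle $c(t,e)$ with components $e_{ij}(\alpha_i(t,e)+\alpha_j(t,e))$ represents $\mu(t,e,e)$. It is a polynomial function of $(t,e)$ of bidegree $(1,2)$. Choose a linear map $\rho$ from the $1$--cocycles of $\cO_S(2K_S-h)$ to its $0$--cochains, such that $\rho_j(c)-\rho_i(c)=c_{ij}$ for each coboundary $c$. The $0$--cochain of $\cO_S(2K_S)$ with components
$$
\alpha_i(t,e)^2-t\,\rho_i(c(t,e))
$$
is a polynomial function of bidegree $(2,2)$. If $([t],[e])\in\cB$, Equality \eqref{eqProduct} shows that it is a global section, and its restriction to $C_t$ is $e_t^2$. We obtain $\beta$ by composing with any linear projection of the space of $0$--cochains onto $H^0(S,\cO_S(2K_S))$.
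\end{proof}

\begin{proof}[Proof of Theorem \ref{tMain}]
The case $s=0$ is \cite[Theorem 1.1]{Cs1}, so let $s\ge1$. A non--zero section of $\cO_S(2K_S-h)$ would give $P_2(S)\ge N+1$, against (b). By (a) and Theorem \ref{tCriterion}, it remains to check that each irreducible component $\cB'$ of $\cB$ has dimension at most $N-1$.

If $\dim\cB'<P_2(S)$, this follows from (b). Assume that $\dim\cB'\ge P_2(S)$. The coordinates of $\beta$ are $P_2(S)$ sections of the ample line bundle $\cO(2,2)$ on $\bP(V)\times\bP(E)$. Hence their common zero locus in $\cB'$ is non--empty and has an irreducible component $Y$ with
$$
\dim Y\ge\dim\cB'-P_2(S).
$$
By Lemma \ref{lBeta}, $e_t^2=0$ at each point $([t],[e])$ of $Y$.

Let $\Sigma\subseteq|h|$ be the image of $Y$, and let $C\in\Sigma$. By Lemma \ref{lNilpotent} and Isomorphism \eqref{eqIso}, $D_C$ is a special double curve, and the fibre of $Y$ over $C$ has dimension at most $h^1(D_C,\cO_{D_C}(h))-1$.

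The curves $D_C$ have bounded degree and $q(S)=0$, so they lie in finitely many linear systems. Since $\Sigma$ is irreducible, there is $C\in\Sigma$ such that, setting $D:=D_C$, the whole of $\Sigma$ lies in the closed image of
$$
|D|\times|h-2D|\longrightarrow|h|,\qquad(D',R)\mapsto2D'+R.
$$
Each fibre of $Y\to\Sigma$ has dimension at least $\dim Y-\dim\Sigma$. Using the fibre over $C$ and condition (c), we obtain
$$
\dim Y\le\dim|D|+\dim|h-2D|+h^1(D,\cO_D(h))-1\le N-1-P_2(S).
$$
Thus $\dim\cB'\le N-1$.
\end{proof}

\begin{corollary}\label{cSpan}
Condition (c) of Theorem \ref{tMain} holds if each special double curve $D$ satisfies
\begin{equation}\label{eqSpan}
h^1(D,\cO_D(h))+P_2(S)\le\dim\langle D\rangle+1.
\end{equation}
\end{corollary}
\begin{proof}
The sum of divisors $|D|\times|h-2D|\to|h-D|$ is a finite map. Therefore
$$
\dim|D|+\dim|h-2D|\le\dim|h-D|=N-1-\dim\langle D\rangle.\qedhere
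$$
\end{proof}

\section{Low speciality and examples}\label{sLow}

\begin{proof}[Proof of Theorem \ref{tLow}]
In case (1) we have $P_2(S)=0$. Since $N\ge2$, conditions (a) and (b) of Theorem \ref{tMain} hold in both cases. Let $D$ be a special double curve and let $j:=h^1(D,\cO_D(h))$. We check Inequality \eqref{eqSpan}.

As $|h-D|\ne\emptyset$ and $p_g(S)=0$, we have $h^2(S,\cO_S(h-D))=0$. Thus $H^1(S,\cO_S(h))$ surjects onto $H^1(D,\cO_D(h))$, and $j\le s$. In both cases it follows that $j+P_2(S)\le4$, which is enough if $\dim\langle D\rangle\ge3$.

Otherwise $D$ is a subscheme of a plane, of pure dimension $1$ and without embedded points. So it is a plane curve, say of degree $\delta$. Since $j\ne0$, we have $\delta\ge4$, $\dim\langle D\rangle=2$ and
$$
j=\binom{\delta-2}2\in\{1,3,6,\dots\}.
$$
In case (1) this forces $j\le3$, and in case (2) it forces $j=1$. In both cases $j+P_2(S)\le3$, as required.
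\end{proof}

\begin{corollary}\label{cP4}
Let $S\subseteq\bP^4$ be a non--degenerate rational surface of degree $d$ and sectional genus $\pi\le d+1$. Then $S$ supports a special Ulrich bundle of rank $2$.
\end{corollary}
\begin{proof}
By Severi's theorem, $S$ is either linearly normal or the projected Veronese surface, and the latter is non--special. In the former case $N=4$ and $\chi(\cO_S(h))=d-\pi+2$. Hence $s=\pi-d+3\le4$, and Theorem \ref{tLow} applies.
\end{proof}

\begin{example}
Corollary \ref{cP4} applies to the rational surfaces with $d=\pi=11$ found by Schreyer \cite{Sc}, which have speciality $3$. It also applies to those with $d=12$ and $\pi=13$ constructed in \cite{Ab} and \cite{AS}, which have speciality $4$.
\end{example}

In the next example the speciality is unbounded and special double curves do occur.

\begin{example}
Let $S\subseteq\bP^1\times\bP^2$ be a general divisor of bidegree $(1,5)$, and let $\cO_S(h):=\cO_S(n,1)$ with $n\ge1$. The surface $S$ is rational, and the fibres of the projection $p\colon S\to\bP^1$ are integral plane quintics. The resolution of $\cO_S(h)$ on $\bP^1\times\bP^2$ gives
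$$
p_*\cO_S(h)\cong\cO_{\bP^1}(n)^{\oplus3},\qquad R^1p_*\cO_S(h)\cong\cO_{\bP^1}(n-1)^{\oplus3}.
$$
Thus $N=3n+2$ and $s=3n$.

Let $D$ be a curve with $|h-2D|\ne\emptyset$. Its vertical part $D_v$ is a sum of $i\le n/2$ fibres, and $D$ meets the general fibre in at most two points. Hence $p_*\cO_S(h)\to p_*\cO_D(h)$ is generically surjective, so $h^1(\bP^1,p_*\cO_D(h))=0$. Since $D-D_v$ is finite over $\bP^1$, we have $R^1p_*\cO_D(h)\cong R^1p_*\cO_{D_v}(h)$, and this sheaf has length $3i$. Therefore
$$
h^1(D,\cO_D(h))=3i=\dim\langle D_v\rangle+1\le\dim\langle D\rangle+1.
$$
By Corollary \ref{cSpan}, Theorem \ref{tMain} applies for each $n\ge1$.
\end{example}

\begin{remark}\label{rLimits}
We do not know whether every surface with $p_g=q=0$, or even every rational surface, supports a special Ulrich bundle of rank $2$ for each very ample line bundle. Bound (a) is the exact limit of the construction used here. Indeed, a sheaf $\cE$ fitting into Sequence \eqref{seqCasnati} satisfies $\chi(\cE(-h))=N+2-s-\deg(Z)$, and this cannot vanish if $s>N+2$. Conditions (b) and (c) are used only to verify the hypotheses of Theorem \ref{tCriterion}, and we do not claim that they are necessary.
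\end{remark}

\begin{thebibliography}{99}

\bibitem{Ab} H. Abo, {\em Construction of rational surfaces of degree 12 in projective fourspace}, with an appendix by K. Ranestad, arXiv:math/0411051.

\bibitem{AS} H. Abo, F.-O. Schreyer, {\em Exterior algebra methods for the construction of rational surfaces in the projective fourspace}, arXiv:math/0508582.

\bibitem{An} C. Anghel, {\em Smooth counterexamples to the Eisenbud--Schreyer--Weyman Ulrich existence problem}, arXiv:2609.02718.

\bibitem{AC} C. Anghel, F. Chindea, {\em A no-go theorem for special Ulrich bundles, with a complement on primary Burniat surfaces}, arXiv:2608.09901.

\bibitem{Be1} A. Beauville, {\em Ulrich bundles on surfaces with $p_g=q=0$}, preprint, 2016.

\bibitem{Be2} A. Beauville, {\em An introduction to Ulrich bundles}, Eur. J. Math. {\bf 4} (2018), 26--36.

\bibitem{Cs1} G. Casnati, {\em Special Ulrich bundles on non--special surfaces with $p_g=q=0$}, Internat. J. Math. {\bf 28} (2017); arXiv:1609.07915.

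\bibitem{Cs2} G. Casnati, {\em Ulrich bundles on non--special surfaces with $p_g=0$ and $q=1$}, arXiv:1707.06429.

\bibitem{Cs3} G. Casnati, {\em Special Ulrich bundles on regular surfaces with non--negative Kodaira dimension}, arXiv:1809.08565.

\bibitem{CH} I. Coskun, J. Huizenga, {\em Brill--Noether problems, Ulrich bundles and the cohomology of moduli spaces of sheaves}, Mat. Contemp. {\bf 47} (2020).

\bibitem{ES} D. Eisenbud, F.-O. Schreyer, {\em Resultants and Chow forms via exterior syzygies}, with an appendix by J. Weyman, J. Amer. Math. Soc. {\bf 16} (2003), 537--579.

\bibitem{Fa} D. Faenzi, {\em Ulrich bundles on K3 surfaces}, Algebra Number Theory {\bf 13} (2019), 1443--1454.

\bibitem{HL} D. Huybrechts, M. Lehn, {\em The geometry of moduli spaces of sheaves}, second edition, Cambridge University Press, 2010.

\bibitem{Sc} F.-O. Schreyer, {\em Small fields in constructive algebraic geometry}, in: Moduli of vector bundles, Lecture Notes in Pure and Appl. Math. {\bf 179}, Dekker, 1996.

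\bibitem{Sw} R. L. E. Schwarzenberger, {\em Vector bundles on algebraic surfaces}, Proc. London Math. Soc. (3) {\bf 11} (1961), 601--622.

\end{thebibliography}

\end{document}
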